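\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[Theorem]{Definition}
\newtheorem{rem}[Theorem]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\sH}{s\mathcal{H}}

\begin{document}

\begin{center}
\textbf{\Large Necessary and sufficient conditions\\[3pt] for the optional splitting formula}
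\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\GG$ be the progressive enlargement of a filtration $\FF$ by a random time $\tau$, or by a locally finite family of random times with marks. The optional splitting formula asks that every $\GG$-optional process be an $\FF$-optional function of the times and marks already observed. It can fail. Song proved it when $[\tau,\infty)$ is covered by intervals carrying an $\sH$-measure, and under a density hypothesis.

We give a necessary and sufficient condition for the formula, with no assumption on the model. We then weaken Song's covering condition, replacing the $\sH$-measures by supermartingale deflators. The weaker condition is equivalent to the validity of the formula at all randomized marked stopping times of $\GG$. Finally, we determine the filtrations $\FF$ in which the formula holds at every random time. Two examples show that the formula is decided neither by the $\sigma$-algebras at stopping times nor by the conditional laws of $\tau$.
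\end{abstract}

\noindent\textbf{Keywords:} optional process, progressive enlargement of filtration, supermartingale deflator, dual optional projection, jumping filtration

\noindent\textbf{MSC Classification:} 60G07, 60G44, 91G40.

\section{Introduction}

Let $(\Omega,\mathcal A,\Q)$ be a complete probability space with a filtration $\FF=(\F_t)_{t\ge0}$, and let $\tau$ be a random variable with values in $[0,\infty]$. The progressive enlargement $\GG$ is the smallest filtration satisfying the usual conditions which contains $\FF$ and makes $\tau$ a stopping time. The \emph{optional splitting formula} (OSF) is the assertion that every $\GG$-optional process can be written
\begin{equation}\label{osf}
Y=Y'\ind_{[0,\tau)}+Y''(\tau)\ind_{[\tau,\infty)},
\qquad Y'\in\Op(\FF),\quad Y''\in\B[0,\infty]\otimes\Op(\FF),
\end{equation}
where $\Op(\FF)$ is the $\FF$-optional $\sigma$-algebra. It turns a problem posed in $\GG$ into a family of problems posed in $\FF$, which explains its use in credit risk.

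\subsection{Background}

The predictable analogue of \eqref{osf} is always true \cite[Lemme (4.4)]{J}. Formula \eqref{osf} is not: it fails at the last zero of a Brownian motion before its exit from $(-1,1)$ \cite{Ba}.

The systematic study of the formula is due to Song \cite{S1}, whose statements we quote with their arXiv numbers. His necessary conditions (Theorems 2.5, 2.8 and 3.9) describe the $\sigma$-algebras $\G_R$ at stopping times $R$. His main sufficient condition uses the following notion. An \emph{$\sH$-measure} over $(S,T]$ is a probability equivalent to $\Q$ on $\G_\infty$ under which $M^{S\vee T}-M^S$ is a $\GG$-local martingale for every $(\Q,\FF)$-local martingale $M$. Theorem 4.8 of \cite{S1} says that the OSF holds if $[\tau,\infty)\cap(0,\infty)$ is covered by countably many open intervals $(S_j,T_j)$, where $S_j$ is a $\GG$-stopping time, $T_j$ is an $\FF$-stopping time, and $(S_j,T_j]$ carries an $\sH$-measure. Theorems 6.9 and 7.5 treat several times, possibly with marks, whose law given $\F_\infty$ has a density with respect to a product measure.

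Song later proved the formula for times whose conditional distribution function is differentiable with respect to an adapted increasing process \cite[Theorem 8.1]{S2}. Fontana \cite{Fo} described the optional $\sigma$-algebra of an initial enlargement under Jacod's hypothesis \cite{Ja}.

Behind the formula lies the problem of exchanging a supremum with a decreasing intersection of $\sigma$-algebras. Von Weizs\"acker \cite{VW} gave an abstract criterion for that exchange, and van Handel \cite{vH} obtained it in filtering theory from total variation estimates. These results concern one instant, whereas \eqref{osf} concerns all instants at once. We know of no necessary and sufficient condition for \eqref{osf} in the literature.

\subsection{The subject of the paper}

We prove three results. Each covers several times with marks, and none needs a separability or continuity assumption on $\FF$.

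The first is an exact criterion (Theorem \ref{criterion}). For one time it reads as follows. \emph{The OSF holds if and only if Song's description of $\G_R$ is valid at every $\GG$-stopping time $R$, and the graph of every totally inaccessible $\GG$-stopping time is covered by that of $\tau$ and those of countably many $\FF$-stopping times.} The second requirement does not follow from the first.

The second result is the sharp form of Song's covering theorem. We use left-closed intervals with arbitrary $\GG$-stopping times as endpoints. On each interval we only ask for a positive process which turns the bounded nonnegative $\FF$-martingales into supermartingales. If such intervals cover the time axis, we call $\GG$ \emph{locally viable}. This condition implies the OSF and contains the sufficient conditions listed above. It also has a converse (Theorem \ref{main}): \emph{$\GG$ is locally viable if and only if the OSF holds at every randomized marked stopping time of $\GG$.} There is a converse without marks too (Theorem \ref{maximal}). A mixture of two locally viable times is locally viable, while any other time can be mixed with a locally viable one so that the OSF fails.

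The third result identifies the filtrations $\FF$ for which the OSF holds at every random time (Theorem \ref{universal}). They are those which are constant on each of countably many stochastic intervals covering $(0,\infty)$.

Local viability is not necessary for the OSF at one given time. In fact no condition on the conditional laws $\Q[\tau\in\cdot\,|\F_t]$ alone can be both necessary and sufficient (Section \ref{signs}).

\subsection{The plan}

Section \ref{def} defines the formula for marked times and proves a weaker formula which always holds. Section \ref{exact} proves the exact criterion. Section \ref{regular} compares the law of a marked time with a law of Cox type. Section \ref{covering} uses this comparison to prove the covering theorem and its converses. Section \ref{every} treats the filtrations $\FF$, and Section \ref{examples} contains the examples.

\section{Optional splitting formula at random times with marks}\label{def}

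\subsection{Definition}

All filtrations are right-continuous and contain the null sets of $\mathcal A$. Relations between processes or random sets hold up to evanescent sets. Processes of finite variation are c\`adl\`ag and may jump from $0$ at time $0$. We write $[R]$ for the graph of $R$, and $q$ always denotes a positive rational. We use the general theory of processes as presented in \cite{DM,HWY}.

A \emph{marked time} is a pair $(\tau,\xi)$, where $\xi$ takes values in a standard Borel space. It is a \emph{marked stopping time} of a filtration $\HH$ if $\tau$ is an $\HH$-stopping time and $\xi$ is $\mathcal H_\tau$-measurable. Fix a finite or countable family $(\tau_i,\xi_i)$ of marked times. We assume it \emph{locally finite}: for each $\omega$, a bounded interval contains $\tau_i(\omega)$ for only finitely many $i$. Put
\[
K^i_t=(\tau_i,\xi_i)\ \text{ if }\tau_i\le t,\qquad K^i_t=\vartriangle\ \text{ otherwise.}
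\]
The process $K=(K^i)$ takes values in a standard Borel space $(E,\mathcal E)$. Its paths are constant on a right neighbourhood of each point, and $K_r=\theta_r(K_t)$ for $r\le t$, with a Borel map $\theta_r$. Let $\GG$ be the usual augmentation of $(\F_t\vee\sigma(K_t))_{t\ge0}$. For a function $X$ on $\R_+\times\Omega\times E$, let $X(K)$ denote the process $X(t,\omega,K_t(\omega))$.

\begin{definition}
A process is \emph{split} if it equals $X(K)$ for some $X\in\Op(\FF)\otimes\mathcal E$. Equivalently, it is measurable for the $\sigma$-algebra $\Sp\subset\Op(\GG)$ generated by $\Op(\FF)$ and $K$. The OSF \emph{holds on} $D\in\Sp$ if $Y\ind_D$ is split for every $\GG$-optional $Y$. It \emph{holds} if $\Sp=\Op(\GG)$.
\end{definition}

For one time without mark this is \eqref{osf}. For finite families it is \cite[Definitions 6.3 and 7.1]{S1}, since the arguments appearing there carry the same information as $K_t$.

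For a random time $R$, let $\F_R$ be the $\sigma$-algebra generated on $\{R<\infty\}$ by the variables $Y_R$ with $Y\in\Op(\FF)$. The inverse image of $\Sp$ under $\omega\mapsto(R(\omega),\omega)$ is then $\F_R\vee\sigma(K_R)$.

\subsection{A formula which always holds}

For $s\ge0$, let $\Op_s$ be the optional $\sigma$-algebra of the filtration $(\F_{t+s})_{t\ge0}$, and put
\[
\U_s=\Op_s\otimes\mathcal E,\qquad \U_{0+}=\bigcap_{s>0}\U_s .
\]
If $(R,L)$ is a marked stopping time of $\HH\supset\FF$, a monotone class argument shows that, on $\{R<\infty\}$,
\begin{equation}\label{meas}
X(R,\omega,L)\in\mathcal H_{R+s}\ \text{ for }X\in\U_s,
\qquad\text{hence}\qquad
X(R,\omega,L)\in\mathcal H_R\ \text{ for }X\in\U_{0+}.
\end{equation}

We call a set \emph{exceptional} if it is a countable union of graphs of $\FF$-stopping times and of times $\tau_i$. Each of these graphs belongs to $\Sp$.

\begin{Lemma}\label{always}
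\begin{enumerate}
\item[(1)] Every $\GG$-optional process equals $X(K)$ for some $X\in\U_{0+}$.
\item[(2)] Every $\GG$-predictable subset of $(0,\infty)\times\Omega$ belongs to $\Sp$.
\item[(3)] Every split process agrees with a $\GG$-predictable process outside an exceptional set.
\end{enumerate}
\end{Lemma}

\begin{proof}
In each case it suffices to treat generators. Let $R$ be a $\GG$-stopping time. Since $\{R<q\}\in\F_q\vee\sigma(K_q)$, we have
\begin{equation}\label{xq}
\ind_{\{R<q\}}=x_q(\omega,K_q),
\end{equation}
where $x_q$ is the indicator of a set in $\F_q\otimes\mathcal E$.

(1) Let $q_n(t)$ be the first multiple of $2^{-n}$ strictly larger than $t$. The function $x_{q_n(t)}(\omega,u)$ is in $\U_{2^{-n}}$, so its upper limit $X$ is in $\U_{0+}$. For each $(t,\omega)$ we have $K_{q_n(t)}=K_t$ for large $n$. Hence $X(K)=\ind_{[R,\infty)}$.

(2) We have $\ind_{(R,\infty)}(t)=\sup_q\ind_{\{q<t\}}x_q(\omega,\theta_q(K_t))$.

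(3) If $T$ is an $\FF$-stopping time, $[T,\infty)$ differs from $(T,\infty)$ only on $[T]$. Likewise $K^i$ differs from a predictable process only on $[\tau_i]$.
\end{proof}

The OSF is thus the question whether $\U_{0+}$ can be replaced by $\U_0$ in (1).

\section{A necessary and sufficient condition}\label{exact}

\begin{Theorem}\label{criterion}
For $D\in\Sp$, the following are equivalent.
\begin{enumerate}
\item[(a)] The OSF holds on $D$.
\item[(b)] If $V$ is $\GG$-adapted of integrable variation, $dV$ is carried by $D$, and $\E\int Y\,dV=0$ for all bounded split $Y$, then $V=0$.
\item[(c)] For every $\GG$-stopping time $R$ with $[R]\subset D$:
\begin{enumerate}
\item[(c1)] $\G_R=\F_R\vee\sigma(K_R)$ on $\{R<\infty\}$;
\item[(c2)] if $R$ is totally inaccessible, $[R]$ is contained in an exceptional set.
\end{enumerate}
\end{enumerate}
\end{Theorem}

\begin{proof}
(a)$\Rightarrow$(b). Write $dV=Y|dV|$ with $Y$ optional and $|Y|=1$. Since $Y\ind_D$ is split, $\E\int|dV|=0$.

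(b)$\Rightarrow$(c1). Let $\eta\in\G_R$ be bounded. Let $\eta'$ be its conditional expectation given $\F_R\vee\sigma(K_R)$, computed on $\{R<\infty\}$. Then (b) applies to $V=(\eta-\eta')\ind_{[R,\infty)}$, so $\eta=\eta'$ on $\{R<\infty\}$.

(b)$\Rightarrow$(c2). Choose an exceptional set $J$ maximizing $\Q[(R,\omega)\in J]$. This is possible because the exceptional sets are stable under countable unions. Let $R'$ be the stopping time with graph $[R]\setminus J$. It is totally inaccessible, so the compensator $C$ of $\ind_{[R',\infty)}$ is continuous. Put $V=\ind_{[R',\infty)}-C$.

Neither $\ind_{[R',\infty)}$ nor $C$ charges an exceptional set. By Lemma \ref{always}(3), $\E\int Y\,dV=0$ for every bounded split $Y$. The choice $Y=\ind_{D^c}$ shows that $dC$, and hence $dV$, is carried by $D$. By (b), $V=0$. As $C$ is continuous, $R'=\infty$.

(c)$\Rightarrow$(a). We must show that $[R,\infty)\cap D\in\Sp$ for every $\GG$-stopping time $R$. By Lemma \ref{always}(2), it suffices to show that $[R]\in\Sp$ when $[R]\subset D$.

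Decompose $R$ into its accessible and totally inaccessible parts. By (c2), $[R]$ is covered by countably many graphs, each of a strictly positive $\GG$-predictable time, of an $\FF$-stopping time, or of some $\tau_i$. All these graphs are in $\Sp$. Intersecting them with $D$, we obtain $\GG$-stopping times $T_n$ with
\[
[T_n]\in\Sp,\qquad [T_n]\subset D,\qquad [R]\subset\bigcup_n[T_n].
\]
The event $\{R=T_n<\infty\}$ is in $\G_{T_n}$. By (c1) it equals $\{(T_n,\omega)\in\Gamma_n\}$ for some $\Gamma_n\in\Sp$. Therefore $[R]=\bigcup_n([T_n]\cap\Gamma_n)\in\Sp$.
\end{proof}

\begin{rem}
When $D=\R_+\times\Omega$, the proof uses (c1) only at $\GG$-predictable times, at $\FF$-stopping times and at the $\tau_i$. The necessity of (c1) for one time is in \cite[Theorem 3.9]{S1}. The $\sigma$-algebra $\Sp$ is a Meyer $\sigma$-algebra in the sense of Lenglart \cite{Le}, and (b) is in the spirit of Douglas's duality between extremality and density \cite{Do}.
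\end{rem}

\section{Comparison with a law of Cox type}\label{regular}

In this section $(E,\mathcal E)$ is any standard Borel space. By a \emph{measure} we mean a finite positive measure on $\B(\R_+)\otimes\F_\infty\otimes\mathcal E$ whose marginal on $\R_+\times\Omega$ does not charge evanescent sets. The basic example is the \emph{law} of a marked time $(R,L)$:
\[
m_{R,L}(X)=\E[X(R,\omega,L);\,R<\infty].
\]

\subsection{Optional measures}

Let $m$ be a measure. Dol\'eans' representation theorem and disintegration give an integrable $\FF$-optional increasing process $A$ and an $\Op(\FF)$-measurable probability kernel $k$ such that $m$ agrees on $\U_0$ with the measure
\begin{equation}\label{mo}
m^o(X)=\E\int_{[0,\infty)}\int_E X(t,\omega,u)\,k_t(du)\,dA_t .
\end{equation}
For a bounded process $Y$ with $\FF$-optional projection ${}^oY$, and a bounded Borel function $g$ on $E$, we have $m^o(Yg)=m({}^oYg)$. In particular $m^o$ depends only on the restriction of $m$ to $\U_0$.

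We call $m$ \emph{optional} if $m=m^o$, that is, if $m$ has the form \eqref{mo}. Optional measures are stable under countable sums of finite mass, and under multiplication by an integrable density in $\U_0$. The comparison with Cox laws on a product space is borrowed from \cite{S2}; see also \cite{Ka}.

Let $\mu$ be optional. Let $f(t)$, $\eta(\omega)$ and $g(u)$ be bounded and measurable, with $\eta\in\F_\infty$, and put $M_t=\E[\eta|\F_t]$. The optional projection of $\eta$ on $(\F_{t+s})_{t\ge0}$ is $M_{\cdot+s}$, and both $A$ and $k$ are optional in that filtration. Hence
\begin{equation}\label{cond}
\mu[f\eta g\,|\,\U_s]=f\,M_{\cdot+s}\,g,\qquad s\ge0 .
\end{equation}

\begin{Lemma}\label{zeroone}
If $\mu$ is optional, every set in $\U_{0+}$ is $\mu$-almost everywhere equal to a set in $\U_0$.
\end{Lemma}

\begin{proof}
Let $s\downarrow0$ in \eqref{cond}. The right continuity of $M$ and reverse martingale convergence give $\mu[X|\U_{0+}]=\mu[X|\U_0]$ for $X=f\eta g$. This extends to all bounded $X$ by the monotone class theorem.
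\end{proof}

\subsection{Regular measures}

Put
\[
\beta_m(s)=\sup_{\Gamma\in\U_s}|m(\Gamma)-m^o(\Gamma)|.
\]
For example, if $m=m_{\tau,\tau}$, then $2\beta_m(s)=\E\int|dA^s-dA^0|$, where $A^s$ is the dual optional projection of $\ind_{[\tau,\infty)}$ on $(\F_{t+s})_{t\ge0}$.

\begin{Lemma}\label{reg}
For a measure $m$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\beta_m(s)\to0$ as $s\downarrow0$.
\item[(ii)] $m=m^o$ on $\U_{0+}$.
\item[(iii)] $m\ll\mu$ on $\U_{0+}$ for some optional measure $\mu$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Reverse martingale convergence, applied to the density of $m-m^o$ with respect to $m+m^o$, gives (i)$\Leftrightarrow$(ii). Clearly (ii) implies (iii).

Assume (iii) and let $\Gamma\in\U_{0+}$. By Lemma \ref{zeroone} there is $\Gamma'\in\U_0$ with $(\mu+m^o)(\Gamma\triangle\Gamma')=0$. Then $m(\Gamma)=m(\Gamma')=m^o(\Gamma')=m^o(\Gamma)$.
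\end{proof}

We call such a measure \emph{regular}. By (iii), a measure which is absolutely continuous on $\U_{0+}$ with respect to a countable sum of regular measures is regular.

\section{The covering condition and its converses}\label{covering}

\subsection{Deflators}

\begin{definition}
Let $\HH\supset\FF$ and let $S$ be an $\HH$-stopping time. A \emph{deflator issued from $S$} is a nonnegative right-continuous $\HH$-adapted process $Z$, null on $[0,S)$, such that
\[
\big(Z_{S+s}M_{S+s}\ind_{\{S<\infty\}}\big)_{s\ge0}
\]
is an $(\mathcal H_{S+s})_{s\ge0}$-supermartingale for every bounded nonnegative $\FF$-martingale $M$.

A set is \emph{covered} in $\HH$ if it is contained in $\bigcup_j\{Z^j>0\}$ for some sequence of deflators $Z^j$. The filtration $\HH$ is \emph{locally viable} if $\R_+\times\Omega$ is covered in $\HH$.
\end{definition}

Taking $M=1$ shows that $\{Z>0\}$ is an interval $[S,T)$. Deflators are a local version of the universal supermartingale densities of Imkeller and Perkowski \cite{IP}, who related them to Jacod's hypothesis. The word viability comes from arbitrage theory; see \cite{AFK,S3}.

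The following deflator is classical.

\begin{Lemma}\label{before}
Let $\tau=\inf_i\tau_i$. Then $[0,\tau)$ is covered in $\GG$.
\end{Lemma}

\begin{proof}
The supermartingale $G_t=\Q[\tau>t|\F_t]$ is positive on $[0,\tau)$. Put $Z=\ind_{[0,\tau)}/G$. By Lemma \ref{always}(1), $\G_r$ and $\F_r$ have the same trace on $\{r<\tau\}$. So for $r<s$,
\[
\E[Z_sM_s|\G_r]=Z_r\,\E[M_s\ind_{\{G_s>0\}}|\F_r]\le Z_rM_r. \qedhere
\]
\end{proof}

\subsection{The covering condition is sufficient}

Let $V$ be an integrable $\HH$-adapted increasing process and $N$ an $E$-valued $\HH$-optional process. Put $m_{V,N}(X)=\E\int X(t,\omega,N_t)\,dV_t$.

\begin{Lemma}\label{covreg}
If $dV$ is carried by a set covered in $\HH$, then $m_{V,N}$ is regular. In particular, a marked $\HH$-stopping time whose graph is covered has a regular law.
\end{Lemma}

\begin{proof}
By the remark after Lemma \ref{reg}, we may assume that $dV$ is carried by $\{0<Z\le c\}$, for a constant $c$ and one deflator $Z$ issued from $S$. Define
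\[
m_s(X)=\E\int X(t,\omega,N_t)\,Z_{t+s}\,dV_t,\qquad s\ge0 .
\]
Then $m_0$ is finite and equivalent to $m_{V,N}$. The times $R_a=\inf\{t:V_t\ge a\}$, $a>0$, are $\HH$-stopping times with $R_a\ge S$. Take $f,\eta,g$ nonnegative in \eqref{cond}. A change of variable and optional sampling give
\begin{align*}
m_s(fM_{\cdot+s}\,g)
&=\int_0^\infty\E\big[f(R_a)g(N_{R_a})Z_{R_a+s}M_{R_a+s};\,R_a<\infty\big]\,da\\
&\le m_0(fMg)=m_0^o(f\eta g).
\end{align*}
In particular $m_s$ is finite.

Let ${}^sY$ denote the optional projection of $Y$ on $(\F_{t+s})_{t\ge0}$. For fixed $g$, the maps $Y\mapsto m_s({}^sYg)$ and $Y\mapsto m_0^o(Yg)$ are finite measures on $\B(\R_+)\otimes\F_\infty$. We have just seen that the first is at most the second on rectangles, so this holds everywhere. Since ${}^sY=Y$ for $Y\in\Op_s$, we get $m_s\le m_0^o$ on the rectangles of $\U_s$, and hence on $\U_s$.

Let $s\downarrow0$. Fatou's lemma and the right continuity of $Z$ give $m_0\le m_0^o$ on $\U_{0+}$. Lemma \ref{reg}(iii) concludes.
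\end{proof}

\begin{Theorem}\label{suff}
If $D\in\Sp$ is covered in some filtration $\HH\supset\GG$, the OSF holds on $D$.
\end{Theorem}

\begin{proof}
Let $V$ be as in Theorem \ref{criterion}(b), with Jordan decomposition $V^+-V^-$. The measures $m_\pm=m_{V^\pm,K}$ agree on $\U_0$, so $m_+^o=m_-^o$. Both are regular by Lemma \ref{covreg}, so they agree on $\U_{0+}$. By Lemma \ref{always}(1), $\E\int Y\,dV=0$ for every bounded $\GG$-optional $Y$. Hence $V=0$.
\end{proof}

\subsection{Construction of deflators}

\begin{Lemma}\label{construct}
Let $R$ be a $\GG$-stopping time such that $m=m_{R,K_R}$ is regular. Then there is a deflator $Z$ in $\GG$, issued from $R$, with $Z_R=1$ on $\{R<\infty\}$.

Suppose moreover that $K$ does not jump after $R$, and that there is an optional measure $\mu$ with $m\ll\mu$ on every $\U_s$. Then $Z>0$ on $[R,\infty)$.
\end{Lemma}

\begin{proof}
We work on $\{R<\infty\}$. Let $\iota=(R,\omega,K_R)$, and let $\gamma>0$ be the waiting time from $R$ to the next jump of $K$. For rational $s>0$, put $n_s(X)=\E[X(\iota);\,s<\gamma]$. The Lebesgue decomposition on $\U_s$ gives a set $C_s\in\U_s$ carrying $n_s$ and a function $z_s\ge0$ in $\U_s$ such that
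\[
\ind_{C_s}m^o=z_sn_s\quad\text{on }\U_s .
\]
Put $W_s=z_s(\iota)\ind_{\{s<\gamma\}}$. For real $s\ge0$, let $\K_s$ be generated by $\iota^{-1}(\U_s)$ and the events $\{\gamma\le r\}$, $r\le s$. By \eqref{meas}, $\K_s\subset\G_{R+s}$.

Let $M$ be a bounded nonnegative $\FF$-martingale, let $0<r<s$ be rational, and let $\Gamma\in\U_r$. We have $\iota\in C_r$ almost surely on $\{r<\gamma\}$. Using \eqref{cond} for the middle equality, we get
\begin{align*}
\E[W_sM_{R+s};\,\iota\in\Gamma]
&\le m^o(M_{\cdot+s}\ind_{\Gamma\cap C_r})
= m^o(M_{\cdot+r}\ind_{\Gamma\cap C_r})\\
&=\E[W_rM_{R+r};\,\iota\in\Gamma].
\end{align*}
Both $W_r$ and $W_s$ vanish outside $\{r<\gamma\}$, and on this event $\K_r$ has the same trace as $\iota^{-1}(\U_r)$. So $W_sM_{R+s}$ is a $(\K_s)$-supermartingale along the rationals. Consequently the right limits $W_{s+}$ exist, and $W_{s+}M_{R+s}$ is a right-continuous $(\K_{s+})$-supermartingale. Regularity gives
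\[
\E|W_s-\ind_{\{s<\gamma\}}|=\int|z_s-1|\,dn_s\le2\beta_m(s)+\Q[R<\infty,\ \gamma\le s]\longrightarrow0,
\]
so $W_{0+}=1$.

We now pass from $\K_{s+}$ to $\G_{R+s}$, which contains it. By Lemma \ref{always}(1), a $\G_{R+s}$-measurable variable agrees on $\{s<\gamma\}$ with $X(R+s,\omega,K_R)$ for some $X\in\U_{0+}$, and the latter variable is in $\K_{s+}$. So the two $\sigma$-algebras have the same trace on $\{s<\gamma\}$. Outside this event $W_{s'+}=0$ for all $s'\ge s$. The supermartingale property therefore holds in $(\G_{R+s})$, and $Z_t=W_{(t-R)+}\ind_{\{t\ge R\}}$ is the required deflator.

For the last assertion, $\gamma=\infty$ and $n_s=m$. Let $h$ be the density of $m$ with respect to $\mu$ on $\U_0$. Then $m^o=h\mu$ and $m(h=0)=0$, so $m\ll m^o$ on every $\U_s$. It follows that $W_s>0$ almost surely. Hence $W_{r+}\ge\E[W_s|\K_{r+}]>0$ for $r<s$. A nonnegative supermartingale stays at zero once it vanishes, so $Z>0$ on $[R,\infty)$.
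\end{proof}

The $\GG$-stopping times $T$ for which $[0,T)$ is covered in $\GG$ are stable under countable suprema. Let $\zeta$ be the essentially largest one. Thus $\GG$ is locally viable exactly when $\zeta=\infty$.

\begin{Cor}\label{break}
If $\GG$ is not locally viable, then $m_{\zeta,K_\zeta}$ is not regular.
\end{Cor}

\begin{proof}
Otherwise Lemma \ref{construct} extends the covering strictly beyond $\zeta$ on $\{\zeta<\infty\}$.
\end{proof}

\begin{Cor}\label{zero}
If the times have no marks, $\{0\}\times\Omega$ is covered in $\GG$.
\end{Cor}

\begin{proof}
The variable $K_0$ takes countably many values. So $m_{0,K_0}$ is absolutely continuous with respect to the optional measure $\delta_0\otimes\Q\otimes\nu$, where $\nu$ is the law of $K_0$. Apply Lemma \ref{construct} with $R=0$.
\end{proof}

\subsection{The covering condition is necessary after randomization}

We now allow an independent uniform variable $U$. That is, we lift all objects to $\Omega\times[0,1]$ and complete the filtrations there. This only adds null sets and affects none of the properties above. Let $\HH^U$ be the usual augmentation of $(\mathcal H_t\vee\sigma(U))_{t\ge0}$. By independence, a deflator in $\HH$ is a deflator in $\HH^U$. In particular $\FF^U$ is locally viable, with $Z=1$. The \emph{mixture} of two marked times is the marked time obtained by choosing between them with an independent fair coin.

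Let $(R,L)$ be a marked time with law $m$, and let $A,k$ be as in \eqref{mo}. Extract from $U$ three independent variables: a standard exponential variable $\Theta$, a uniform variable $U'$, and a fair coin. Choose $\psi\in\Op(\FF)\otimes\B[0,1]$ such that $\psi(t,\omega,U')$ has law $k_t(\omega,\cdot)$ for each $(t,\omega)$. The \emph{twin} of $(R,L)$ is
\[
R^*=\inf\{t:A_t\ge\Theta\},\qquad L^*=\psi(R^*,\omega,U').
\]
It is a marked stopping time of $\FF^U$. Its law $m^*$ is given by \eqref{mo} with $1-e^{-A}$ in place of $A$. Thus $m^*$ is equivalent to $m^o$, and $m^*\le m^o$.

\begin{Lemma}\label{twin}
Let $(R',L')$ be the mixture of $(R,L)$ and its twin. Suppose that it is a marked stopping time of a filtration $\HH\supset\FF$, and that $\mathcal H_{R'}=\F_{R'}\vee\sigma(L')$ on $\{R'<\infty\}$. Then $m$ is regular.
\end{Lemma}

\begin{proof}
Let $\Gamma\in\U_{0+}$. By \eqref{meas} and the hypothesis, the event $\{(R',\omega,L')\in\Gamma\}$ equals $\{(R',\omega,L')\in\Gamma'\}$ for some $\Gamma'\in\U_0$. The law of $(R',L')$ is $(m+m^*)/2$, so $\Gamma\triangle\Gamma'$ is null for both $m$ and $m^o$. Hence $m(\Gamma)=m(\Gamma')=m^o(\Gamma')=m^o(\Gamma)$.
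\end{proof}

In the next statement, the OSF for a family refers to the enlargement of $\FF$ by that family.

\begin{Theorem}\label{main}
The following are equivalent.
\begin{enumerate}
\item[(1)] $\GG$ is locally viable.
\item[(2)] $\GG$ is contained in a locally viable filtration.
\item[(3)] For every $\GG$-stopping time $R$, the law $m=m_{R,K_R}$ satisfies $\beta_m(s)\to0$ as $s\downarrow0$.
\item[(4)] The OSF holds for every locally finite family of marked stopping times of $\GG^U$.
\item[(5)] The OSF holds for every single marked stopping time of $\GG^U$.
\end{enumerate}
In particular, each of these conditions implies the OSF for the family $(\tau_i,\xi_i)$.
\end{Theorem}

\begin{proof}
(1)$\Rightarrow$(2) is trivial, (2)$\Rightarrow$(3) is Lemma \ref{covreg}, and (3)$\Rightarrow$(1) is Corollary \ref{break}. If (1) holds, $\GG^U$ is locally viable, and Theorem \ref{suff} with $\HH=\GG^U$ gives (4). Clearly (4) implies (5).

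Assume (5), and let $R$ be a $\GG$-stopping time. The mixture $(R',L')$ of $(R,K_R)$ and its twin is a marked stopping time of $\GG^U$. Let $\HH$ be the enlargement of $\FF$ by $(R',L')$. Condition (c1) at $R'$ is the hypothesis of Lemma \ref{twin}, which gives (3).
\end{proof}

\subsection{One random time without mark}

Conditions (4) and (5) involve marks, even when the initial time has none. The following converse stays within the setting of \eqref{osf}. We call a random time locally viable if its progressive enlargement is.

\begin{Theorem}\label{maximal}
\begin{enumerate}
\item[(1)] The mixture of two locally viable random times is locally viable, and so satisfies the OSF.
\item[(2)] If $\tau$ is not locally viable, there is a locally viable random time $\tau^*$ on $\Omega\times[0,1]$ such that the OSF fails for the mixture of $\tau$ and $\tau^*$.
\end{enumerate}
Thus the locally viable times form a maximal class among those which are stable under mixtures and on which the OSF holds.
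\end{Theorem}

\begin{proof}
(1) Consider the filtration which reveals the coin at time $0$ and then follows the enlargement by the chosen time. The two given coverings, restricted to heads and to tails, make it locally viable. Apply Theorem \ref{main}(2).

(2) Identify $\vartriangle$ with $\infty$, so that $E=[0,\infty]$. Call a function $r(\omega,u)\ge u$ a \emph{rule} if $\{r<q\}\in\F_q\otimes\mathcal E$ for all $q$. For any random time $\tau'$, the variable $r(\omega,\tau')$ is a stopping time of the enlargement by $\tau'$. Conversely, every stopping time $\ge\tau'$ of that enlargement has this form: take $r=\inf\{q>u:x_q(\omega,u)=1\}$, with $x_q$ from \eqref{xq}.

By Lemma \ref{before} we have $\zeta\ge\tau$, and by Corollary \ref{break} the measure $m=m_{\zeta,\tau}$ is not regular. Let $(R^*,L^*)$ be the twin of $(\zeta,\tau)$. Put $\tau^*=L^*$ if $R^*<\infty$, and $\tau^*=\infty$ otherwise. The set $\{u\le t\}\in\U_0$ carries $m$, hence $m^*$, so $\tau^*\le R^*$.

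\emph{The time $\tau^*$ is locally viable.} We check Theorem \ref{main}(3) for a stopping time $\rho^*$ of the enlargement by $\tau^*$. The contribution of $\{\rho^*<\tau^*\}$ to the law is regular by Lemmas \ref{before} and \ref{covreg}. We may therefore assume $\rho^*=r(\omega,\tau^*)$ for a rule $r$. The restriction of $(\rho^*,\tau^*)$ to $\{\rho^*\ge R^*\}$ is a marked stopping time of $\FF^U$, so its law is regular.

There remains the event $\{\rho^*<R^*\}$, on which $R^*<\infty$. For $\Gamma\in\U_{0+}$, put
\[
\widetilde\Gamma=\{(t,\omega,u):\ r(\omega,u)<t,\ (r(\omega,u),\omega,u)\in\Gamma\}.
\]
For every $s>0$, the part of $\Gamma$ over $[0,q-s]$ is in $\B(\R_+)\otimes\F_q\otimes\mathcal E$. Hence $\{r<q,\ (r,\omega,u)\in\Gamma\}\in\F_q\otimes\mathcal E$, and a union over $q$ gives $\widetilde\Gamma\in\U_0$. With $\rho=r(\omega,\tau)$, we obtain
\begin{align*}
\Q[\rho^*<R^*,\ (\rho^*,\omega,\tau^*)\in\Gamma]
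&=m^*(\widetilde\Gamma)\le m^o(\widetilde\Gamma)=m(\widetilde\Gamma)\\
&\le\Q[\rho<\zeta,\ (\rho,\omega,\tau)\in\Gamma].
\end{align*}
The last expression is the law of a marked $\GG$-stopping time with graph in the covered set $[0,\zeta)$. It is regular, and so is the first.

\emph{The OSF fails for the mixture.} Let $(R',\tau')$ equal $(\zeta,\tau)$ on heads and $(R^*,\tau^*)$ on tails. Suppose that the OSF holds for $\tau'$, and let $\GG'$ be its enlargement. Write $\zeta=r_0(\omega,\tau)$ for a rule $r_0$. Then $\rho'=r_0(\omega,\tau')$ is a $\GG'$-stopping time, so there is $\Gamma_0\in\U_0$ with
\[
[\rho']=\{(t,\omega):\ t\ge\tau',\ (t,\omega,\tau')\in\Gamma_0\}.
\]
On heads $\rho'=\zeta$. Hence $\Gamma_0$ carries $m$, and therefore $m^*$. It follows that $\rho'=R^*$ on tails when $R^*<\infty$. On tails with $R^*=\infty$, we have $\tau'=\rho'=\infty$. So $R'=\rho'$ is a $\GG'$-stopping time. By (c1) and Lemma \ref{twin}, $m$ is regular, a contradiction.
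\end{proof}

\section{Filtrations in which the formula always holds}\label{every}

\begin{definition}
Let $S\le T$ be $\FF$-stopping times. The interval $[S,T)$ is \emph{flat} if, for every $s\ge0$, the $\sigma$-algebras $\F_{S+s}$ and $\F_S$ have the same trace on $\{S+s<T\}$.
\end{definition}

The jumping filtrations of Jacod and Skorokhod \cite{JS} are those with consecutive flat intervals $[T_n,T_{n+1})$, $T_0=0$, $T_n\uparrow\infty$. Below the intervals are allowed to accumulate. The theorem is an analogue for filtrations of a result of \cite{CLP}: the exchange of supremum and intersection is always valid on a probability space exactly when the space is purely atomic.

\begin{Theorem}\label{universal}
\begin{enumerate}
\item[(1)] If $\R_+\times\Omega$ is a countable union of flat intervals, the OSF holds for every locally finite family of marked times. Otherwise it fails for a marked time $(0,L)$ with $L\in\F_\infty$.
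\item[(2)] If $(0,\infty)\times\Omega$ is a countable union of flat intervals, the OSF holds for every locally finite family of times without marks. Otherwise \eqref{osf} fails for a random time $\tau\in\F_\infty$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $[S,T)$ be flat, and let $G_s=\Q[T>S+s|\F_S]$ be the regular conditional survival function. It is positive on $\{S+s<T\}$. For a bounded nonnegative $\FF$-martingale $M$, flatness gives
\[
G_sM_{S+s}=\E[M_\infty\ind_{\{T>S+s\}}|\F_S]\quad\text{on }\{S+s<T\}.
\]
The right side is nonincreasing in $s$. So $Z_t=G_{t-S}\ind_{[S,T)}(t)$ is a deflator in every filtration containing $\FF$. Theorem \ref{suff}, together with Corollary \ref{zero} in case (2), proves the positive assertions.

Conversely, assume the OSF for all the $\F_\infty$-measurable times named in the statement. Take $\delta=0$ in case (1), and any $\delta>0$ in case (2). We show that, for every $\FF$-stopping time $S\ge\delta$, there is a flat interval $[S,T)$ with $T>S$ on $\{S<\infty\}$. This is enough. Indeed, there is an essentially largest $S\ge\delta$ such that $[\delta,S)$ is a countable union of flat intervals, and it must then be infinite.

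\emph{Step 1: a dichotomy.} A \emph{sign} is a variable with values $\pm1$. Put
\[
e_s=\operatorname{ess\,inf}\big\{|\E[\varepsilon|\F_S]|:\ \varepsilon\text{ a sign in }\F_{S+s}\big\}.
\]
Signs can be pasted along $\F_S$-measurable sets, so the infimum is approached in $L^1$. As $s\downarrow0$, $e_s$ increases to a limit $e\le1$. For bounded $\eta$ and any sign $\varepsilon'\in\F_{S+r}$,
\begin{equation}\label{indep}
\big\|\E[\eta\varepsilon'|\F_S]-\E[\eta|\F_S]\,\E[\varepsilon'|\F_S]\big\|_1
\le\big\|\E[\eta|\F_{S+r}]-\E[\eta|\F_S]\big\|_1 ,
\end{equation}
and the right side tends to $0$ as $r\downarrow0$. Take for $\eta$ a sign in $\F_{S+s}$, and take $\varepsilon'$ nearly optimal for $e_r$. Since $\eta\varepsilon'$ is a sign in $\F_{S+s}$, we get $e_s\le|\E[\eta|\F_S]|\,e$ in the limit. Hence $e_s\le e_se$, so $e\le e^2$ and $e\in\{0,1\}$.

\emph{Step 2: $e=1$.} Suppose that $H=\{e=0\}$ has positive probability. It lies in $\F_S$ and in $\{S<\infty\}$, and we condition on it. There all $e_s$ vanish. By \eqref{indep} we can choose successively $s_n\downarrow0$ and signs $\varepsilon_n\in\F_{S+s_n}$ such that
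\[
\sum_{x\in\{\pm1\}^{n-1}}\big\|\E[\ind_{\{(\varepsilon_1,\dots,\varepsilon_{n-1})=x\}}\varepsilon_n|\F_S]\big\|_1\le4^{-n}.
\]
The left side is the variation norm of the change in the joint law of $\F_S$ and $(\varepsilon_1,\dots,\varepsilon_n)$ when $\varepsilon_n$ is replaced by an independent fair sign. So replacing all the $\varepsilon_n$ by fair signs, independent of each other and of $\F_S$, changes the probability of any event by at most $\frac12\sum_n4^{-n}=\frac16$.

Let $L=(\varepsilon_n\varepsilon_{n+1})_{n\ge1}$. For independent fair signs, any guess of $\varepsilon_1$ from $\F_S$ and $L$ is right with probability $1/2$. For our signs it is therefore right with probability at most $2/3$. Thus $\varepsilon_1\notin\F_S\vee\sigma(L)$ on $H$.

Enlarge $\FF$ by $(0,L)$ in case (1). In case (2) enlarge it by $\tau=\phi(L)$, where $\phi$ is a Borel injection into $(0,\delta)$. In both cases $\sigma(K_S)=\sigma(L)$. Since $\varepsilon_1$ is a function of $L$ and $\varepsilon_n$, it lies in $\bigcap_n\G_{S+s_n}=\G_S$. This contradicts (c1).

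\emph{Step 3: the flat interval.} Let $s>0$ be rational, and put $H_s=\{e_s>1/3\}$. For $C\in\F_{S+s}$, the variable $\Q[C|\F_S]$ avoids $[1/3,2/3]$ on $H_s$. Call such a $C$ \emph{$s$-large} if $C\subset H_s$ and $\Q[C|\F_S]>2/3$ on $H_s$. Because of the gap, $s$-large sets are stable under finite intersections, and then under countable ones. Let $B_s$ be the essentially smallest one. On $H_s$ we have $\Q[B_s|\F_S]\ge(1+e_s)/2$, so $\Q[B_s]\to1$ as $s\downarrow0$. For $r<s$, the set $B_r\cap H_s$ is $s$-large, so $B_s\subset B_r$.

For $C\in\F_{S+s}$, put $\widehat C=\{\Q[C|\F_S]>1/2\}\in\F_S$. The set $H_s\setminus(C\triangle\widehat C)$ is $s$-large, so $C\cap B_s=\widehat C\cap B_s$.

Put $T=S+\sup\{s:\omega\in B_s\}$. Then $T>S$ on $\{S<\infty\}$. There we have $\{T-S<s\}=\bigcup_{r<s}B_r^c\in\F_{S+s}$, so $T$ is a stopping time. For real $s\ge0$, the event $\{S+s<T\}$ is contained in $\bigcup_{r>s}B_r$, where every $C\in\F_{S+s}$ agrees with $\widehat C$. So $[S,T)$ is flat.
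\end{proof}

\begin{Cor}
In the natural filtration of a L\'evy process $X$, the OSF holds at every random time if and only if $X$ is a compound Poisson process with drift.
\end{Cor}

\begin{proof}
For such a process the intervals between jumps are flat. For any other L\'evy process, the law of $X_s$ has no atom when $s>0$ \cite[Theorem 27.4]{Sa}. If $[S,T)$ is flat, the increment $X_{S+s}-X_S$ is independent of $\F_S$, yet it equals an $\F_S$-measurable variable on $\{S+s<T\}$. This event is therefore null, and all flat intervals are empty.
\end{proof}

\section{Examples}\label{examples}

\subsection{$\sH$-measures}

Let $\Q'$ be an $\sH$-measure over $(S,T]$, where $S,T$ are any $\GG$-stopping times. Let $P$ be its density process in $\GG$. For a bounded nonnegative $\FF$-martingale $M$, the process $PM^{S\vee T}$ is a nonnegative martingale after $S$. Killing it at $T$ leaves a supermartingale. Hence $P\ind_{[S,T)}$ is a deflator, and $[S,T)$ is covered.

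With Lemma \ref{before} and Corollary \ref{zero}, Theorem \ref{suff} now gives both parts of \cite[Theorem 4.8]{S1}. The $T_j$ no longer need to be $\FF$-stopping times, and the intervals may be closed on the left.

\subsection{Density hypotheses, thin times and honest times}

The following cases all come from the last assertion of Lemma \ref{construct}.

\emph{Jacod's hypothesis.} Let $L=(\tau_i,\xi_i)_i$, and suppose that $\Q[L\in\cdot\,|\F_t]\ll\nu$ for each finite $t$ and some probability $\nu$. For the marked time $(0,L)$, take $\mu=\delta_0\otimes\Q\otimes\nu$. The initial enlargement by $L$ is then locally viable, and it contains $\GG$. So the OSF holds for the family. This contains \cite[Theorems 6.9 and 7.5]{S1}, with no product form for $\nu$ and no condition at $t=\infty$. For the initial enlargement itself, see \cite{Fo}.

\emph{Differentiable times.} Suppose that $\Q[\tau\le u|\F_t]=\int_{[0,u]}p_t(v)\,dA_v$ for $u\le t<\infty$, with $A$ increasing and $\FF$-adapted, and $p_t\in\F_t\otimes\B(\R_+)$. Take $R=\tau$ and $\mu=\Q(d\omega)\,d(1-e^{-A_v})\,\delta_v(du)$. A set in $\U_s$, restricted to times at most $t-s$, depends on $\omega$ only through $\F_t$. Hence $m_{\tau,\tau}\ll\mu$ on $\U_s$, and $\tau$ is locally viable. This recovers \cite[Theorem 8.1]{S2} on the half-line.

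\emph{Thin times} \cite{ACJ}. If $[\tau]\subset\bigcup_n[T_n]$ for $\FF$-stopping times $T_n$, take $R=\tau$ and $\mu=\sum_n2^{-n}m_{T_n,T_n}$. Again $\tau$ is locally viable.

\emph{Honest times.} Suppose that $\tau$ equals an $\F_q$-measurable variable $\tau_q$ on $\{\tau<q\}$, for each $q$. Take for $R$ the restriction of $q$ to $\{\tau<q\}$, and $\mu=m_{q,\tau_q}$. A union over $q$ shows that $(\tau,\infty)$ is covered.

\subsection{Brownian filtration}

Let $\FF$ be generated by a Brownian motion $B$, and let $T\le\infty$ be a constant. Suppose that in some $\HH\supset\GG$ we have $B=\widetilde B+\int\alpha_s\,ds$ on $[0,T)$, where $\widetilde B$ is an $\HH$-Brownian motion and $\int_0^t\alpha_s^2\,ds<\infty$ for $t<T$. Every $\FF$-martingale is a stochastic integral with respect to $B$. By It\^o's formula, the stochastic exponential of $-\int\alpha\,d\widetilde B$, killed at $T$, is a deflator. So a locally square integrable information drift implies the OSF on $[0,T)$.

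For instance, let $\tau=\Phi(B_1)\in(0,1)$, where $\Phi$ is the normal distribution function. In the initial enlargement by $B_1$, we have $\alpha_t=(B_1-B_t)/(1-t)$ on $[0,1)$, and $\ind_{[1,\infty)}$ is a second deflator. Thus $\tau$ is locally viable.

None of the earlier sufficient conditions applies to this time. Jacod's hypothesis fails at $t=1$. Differentiability would force $A$ to jump at $\tau$, whereas $\tau$ avoids the $\FF$-stopping times. Finally, suppose that $(S,T]$ carries an $\sH$-measure and that $\{\tau\vee S<q<1<T\}$ has positive probability for some $q$. Under that measure, $B_1-B_q$ would agree on this event with a Brownian increment independent of $\G_q$. This is impossible, because $B_1-B_q$ is known at time $q$ there.

\subsection{The $\sigma$-algebras at stopping times do not decide the formula}

We construct a model in which (c1) holds at every $\GG$-stopping time and the OSF fails. It satisfies all the necessary conditions of \cite[Theorems 2.5, 2.8 and 3.9]{S1}.

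Let $W$, $W'$ and $\rho$ be independent, where $W,W'$ are Brownian motions and $\rho-1$ is exponential. Put
\[
B_t=W_{t\wedge\rho}+W'_t-W'_{t\wedge\rho},\qquad \tau=\phi(W,W'),
\]
where $\phi$ is a Borel injection into $(0,1)$. Then $B$ is a Brownian motion independent of $\rho$. Let $\FF$ be its filtration. Let $\HH$ be the progressive enlargement by $\rho$ of the constant filtration $\sigma(\tau)$. Clearly $\GG\subset\HH$.

The time $\rho=\inf\{t\ge1:B_t\ne W_t\}$ is a $\GG$-stopping time. It is totally inaccessible in $\HH$, hence in $\GG$. It exceeds $\tau$, and it avoids all $\FF$-stopping times by independence. So (c2) fails, and with it the OSF.

Now let $R$ be a $\GG$-stopping time. Condition (c1) holds on $\{R<\tau\}$ by Lemma \ref{before} and Theorem \ref{suff}, so we may assume $R\ge\tau$ and work on $\{R<\infty\}$. A constant filtration is flat. By Theorem \ref{universal}, $\mathcal H_R$ is therefore generated by $\tau$, by $R$, by the event $\{\rho\le R\}$ and by the value of $\rho$ on that event.

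The event $\{\rho<R\}$, and the value of $\rho$ on it, can be read from $W$ and the stopped path $B^R$. They thus belong to $\F_R\vee\sigma(\tau)$. Moreover, $\ind_{[R,\infty)}$ agrees on $[0,\rho)$ with a Borel function of $(t,\tau)$. So $R$ agrees on $\{R<\rho\}$ with a $\sigma(\tau)$-measurable time $r$. Since $\Q[\rho=r]=0$,
\[
\{R<\rho\}=\{R\le\rho\}\cap\{R=r\}\in\F_R\vee\sigma(\tau).
\]
Therefore $\G_R\subset\mathcal H_R\subset\F_R\vee\sigma(\tau)$, which is (c1).

\subsection{The conditional laws do not decide the formula}\label{signs}

We use the classical example of products of signs, attributed to Barlow and Perkins in \cite{Wi}. It also underlies Step 2 in the proof of Theorem \ref{universal}. Let $\varepsilon_n$ be independent fair signs, and put $\eta_n=\varepsilon_n\varepsilon_{n+1}$ and $t_n=1+1/n$. Let $\tau=\phi((\eta_n)_n)$, where $\phi$ is a Borel injection into $(0,1)$. Consider the two completed filtrations
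\[
\F_t=\sigma(\varepsilon_n:t_n\le t),\qquad \F'_t=\sigma(\eta_n:t_n\le t).
\]
Both are trivial for $t\le1$, and right-continuous by Kolmogorov's zero--one law. For $t>1$, let $n$ be the least index with $t_n\le t$. Then $\F_t=\F'_t\vee\sigma(\varepsilon_n)$, and $\varepsilon_n$ is independent of $\tau$. Hence
\[
\Q[\tau\in\cdot\,|\F_t]=\Q[\tau\in\cdot\,|\F'_t]\qquad\text{for all }t .
\]

The OSF fails for $(\FF,\tau)$, because $\varepsilon_1$ belongs to $\G_1$ and is independent of $\F_1\vee\sigma(\tau)$. It holds for $(\FF',\tau)$, because $\F'_\infty\subset\sigma(\tau)$, so that after $\tau$ every optional process is a Borel function of $(t,\tau)$. No condition on the conditional laws of $\tau$ alone can therefore characterize the formula.

The model $(\FF',\tau)$ is not locally viable. To see this, let $m=m_{1,\tau}$, and consider the set of $(1,\omega,u)$ such that $\phi^{-1}(u)$ and $(\eta_n(\omega))_n$ agree from some index on. This set lies in $\U_{0+}$. It has measure $1$ under $m$ and measure $0$ under $m^o$. So the OSF for $\tau$ alone cannot be added to the equivalent conditions of Theorem \ref{main}.

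\end{document}
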